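\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\JW}[1]{f^{(#1)}}
\newcommand{\ev}{{\cap}}
\newcommand{\coev}{{\cup}}
\newcommand{\tev}{{\tilde\cap}}
\newcommand{\tcoev}{{\tilde\cup}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of non-cyclotomicity]{A short proof that the Haagerup and
extended Haagerup fusion categories are not cyclotomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

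\begin{abstract}
Morrison and Snyder answered a question of Etingof, Nikshych and Ostrik by
showing that the principal even parts of the Haagerup and extended Haagerup
subfactors have no complete rational form over a cyclotomic field. We give a
short proof which uses only the principal graphs and unitarity. Every field of
definition contains a number $c$ with $|c|^2=(D-1)/(D-2)^2$, where $D$ is the
index. No cyclotomic number has this property, because $D$ has a Galois conjugate
smaller than $1$. From the same data we also recover the minimal field of
definition, $\QQ(\sqrt{2-D})$.
\end{abstract}

\maketitle

\section{Introduction}

Etingof, Nikshych and Ostrik \cite[\S2]{ENO} asked whether the structure
constants of a complex fusion category can always be chosen in a cyclotomic
field, as they can for finite groups and for quantum groups at roots of unity.
Morrison and Snyder found two counterexamples. We give a simpler proof of their
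theorem. (The terminology is recalled in Section~\ref{sec:background}.)

\begin{thm}[{\cite[Theorem 1.1]{MS}}]\label{thm:main}
Let $\cC$ be the principal even part of either the Haagerup subfactor or the
extended Haagerup subfactor. Then $\cC$ has no complete rational form over a
cyclotomic field.
\end{thm}

Write $\cH_0$ for the Haagerup subfactor \cite{AH}, $\cH_1$ for the extended
Haagerup subfactor \cite{BMPS}, and $\cH_\ell^p$ for the principal even part of
$\cH_\ell$. Fix $\ell\in\{0,1\}$ and put $n=2m=4\ell+4$. The principal graph and
the dual principal graph of $\cH_\ell$ are
\[
\begin{tikzpicture}[baseline=-.5ex,xscale=1.4,yscale=.55]
\node (a) at (0,0) {$\mathbf 1$}; \node (b) at (1,0) {$X$};
\node (c) at (2,0) {$\JW2$}; \node (d) at (3,0) {$\cdots$};
\node (e) at (4,0) {$\JW{n-1}$};
\node (p) at (5,1) {$P$}; \node (p1) at (6,1) {$P'$}; \node (p2) at (7,1) {$P''$};
\node (q) at (5,-1) {$Q$}; \node (q1) at (6,-1) {$Q'$}; \node (q2) at (7,-1) {$Q''$};
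\draw (a)--(b)--(c)--(d)--(e)--(p)--(p1)--(p2) (e)--(q)--(q1)--(q2);
\end{tikzpicture}
\]
and
\[
\begin{tikzpicture}[baseline=-.5ex,xscale=1.4,yscale=.55]
\node (a) at (0,0) {$\mathbf 1$}; \node (b) at (1,0) {$\bar X$};
\node (c) at (2,0) {$\JW2$}; \node (d) at (3,0) {$\cdots$};
\node (e) at (4,0) {$\JW{n-1}$};
\node (A) at (5,-1) {$A$}; \node (B) at (5,1) {$B$};
\node (C) at (6,1.8) {$C$}; \node (C1) at (6,.2) {$C'$};
\node at (7,0) {\phantom{$P''$}};
\draw (a)--(b)--(c)--(d)--(e)--(B)--(C) (e)--(A) (B)--(C1);
\end{tikzpicture}
\]
The index $D$ of $\cH_\ell$ is the squared norm of these graphs. Its minimal
polynomial is
\begin{equation}\label{eq:minpoly}
x^2-5x+3\quad(\ell=0),\qquad x^3-8x^2+17x-5\quad(\ell=1).
\end{equation}
We use no other information particular to the two subfactors.

\begin{thm}\label{thm:detailed}
Let $k$ be a subfield of $\CC$.
\begin{enumerate}
\item\label{pa:norm} If $\cH_\ell^p$ has a complete rational form over $k$, then
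$k$ contains a number $c$ with
\[
|c|^2=\frac{D-1}{(D-2)^2}.
\]
\item\label{pa:field} Such a form exists if and only if $\sqrt{2-D}\in k$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} needs only part~\ref{pa:norm}, and both are proved in
Section~\ref{sec:ratio}. Part~\ref{pa:field} is the refinement
\cite[Theorem 1.2(3)]{MS}, since the number $\lambda_\ell$ there satisfies
$\lambda_\ell^2=1/(2-D)$. We prove it in Section~\ref{sec:field}, without using a
presentation of the planar algebra. We do not revisit the results of \cite{MS} on
the dual even parts, on incomplete forms, or on the Drinfel'd center.

As in \cite{MS}, we look for a scalar which is unchanged when the morphisms
defining it are rescaled. The scalar used there is a third twisted moment of the
generator of the planar algebra. Its evaluation rests on the rotational
eigenvalue of the generator and on a formula for the square of its one-click
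rotation \cite[Theorem 3.9]{BMPS}. One must then check that the field it
generates is not Galois. Our scalar is the ratio of two morphisms between simple
objects, and we need only its absolute value. This is a ratio of two norms, each
of which can be read off the graphs. The only number theory left is that the
polynomials \eqref{eq:minpoly} change sign between $0$ and $1$.

Reading absolute values of structure constants off the principal graphs goes back
to Ocneanu's triple point obstruction (see \cite{Haa,MPPS,Sny}). Our use of left
and right partial traces is close to the use of Liu's relation in \cite{Pen}.
That Galois conjugation respects squared absolute values of cyclotomic numbers is
classical, and is applied to fusion categories in \cite{CMS}. For $\ell=0$ one can
also work from explicit structure constants, such as Izumi's \cite{Izu}; minimal
fields are computed from tables of $F$-symbols in \cite{MTV}. Starting from
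explicit Haagerup--Izumi data, Yang \cite{Yang} uses a single gauge-invariant
$F$-symbol to show that a certain Galois conjugate has no Hermitian structure, and
Gannon, Schopieray and Yadav \cite{GSY} obtain a non-cyclotomic modular category.
The argument below requires no such data, and is the same for $\ell=0$ and
$\ell=1$.

\section{Background}\label{sec:background}

\subsection{Fields of definition}

A \emph{complete rational form} over $k\subset\CC$ of a complex fusion category
$\cC$ is a semisimple rigid $k$-linear monoidal category $\cC_k$ with a
$\CC$-linear monoidal equivalence $\cC_k\otimes_k\CC\simeq\cC$. Here
$\cC_k\otimes_k\CC$ has the same objects as $\cC_k$, and its morphism spaces are
obtained by extending scalars. Thus every object of $\cC$ comes from $\cC_k$, up
to isomorphism, and corresponding morphism spaces have the same dimension. No
pivotal or unitary structure on $\cC_k$ is assumed.

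\subsection{Bimodules and diagrams}

We use the standard diagram calculus for a finite depth subfactor $N\subset M$;
see \cite{Jon} or \cite[\S2]{BMPS}. A strand stands for $X={}_NM_M$ or for its
dual $\bar X$. Tensor products of objects are written by juxtaposition. A
\emph{word} is an alternating product of $X$ and $\bar X$, and a \emph{$j$-box}
is an endomorphism of a word of length $j$. The identity on $j$ strands is $1_j$,
and $1=1_1$. The caps $\ev$ and cups $\coev=\ev^*$ satisfy the zigzag identities,
and a closed loop has the value $\delta=\sqrt D$. We have
$X\bar X=\mathbf 1\oplus Y$, where the self-dual object $Y$ is the image of the
Jones--Wenzl projection $\JW2=1_2-\delta^{-1}\coev\ev$. The principal even part is
the fusion category generated by $Y$.

The trace is spherical and positive definite, and the trace of a projection is the
dimension of its image. We put $\|x\|^2=\tr(x^*x)$. Closing the leftmost or the
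rightmost strand of a $j$-box gives the trace-preserving maps
\[
E_L(x)=(\ev\otimes1_{j-1})(1\otimes x)(\coev\otimes1_{j-1}),\qquad
E_R(x)=(1_{j-1}\otimes\ev)(x\otimes1)(1_{j-1}\otimes\coev).
\]

\subsection{Principal graphs}

The vertices of the two graphs are the simple bimodules. Tensoring a vertex on the
right with a strand gives the sum of its neighbours. The \emph{depth} of a vertex
is its distance from $\mathbf 1$, or equivalently the length of the shortest word
containing it. Duality preserves depth and dimension.

Our graphs are trees, so a vertex of depth $j$ occurs exactly once in the
appropriate word of length $j$. We identify it with the corresponding $j$-box,
which is a projection that is both minimal and central. This projection is killed
by every cap and cup, so it absorbs Jones--Wenzl projections on adjacent strands.

\begin{lem}\label{lem:trace}
Let $U$ and $V$ be vertices of depths $j$ and $a+j+b$. If $V$ occurs in the image
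of $1_a\otimes U\otimes1_b$, then
\[
E_L^aE_R^b(V)=\frac{\dim V}{\dim U}\,U.
\]
\end{lem}

\begin{proof}
Since $V$ is minimal and central, $V\le 1_a\otimes U\otimes1_b$. Hence
$x=E_L^aE_R^b(V)$ satisfies $x=UxU$, and so is a multiple of $U$. Taking traces
gives the multiple.
\end{proof}

\section{Rational forms and a ratio of two diagrams}\label{sec:ratio}

In this section we prove part~\ref{pa:norm} of Theorem~\ref{thm:detailed} and
deduce Theorem~\ref{thm:main}. We begin with the fusion rules for the ends of the
two legs.

\begin{lem}\label{lem:fusion}
We have
\[
P''Y\cong P\cong YQ'',\qquad Q''Y\cong Q\cong YP'',\qquad
\bar XP''X\cong B\cong\bar XQ''X.
\]
In particular $P''$ and $Q''$ have the same dimension $g$, and
$\dim P=\dim Q=(D-1)g$, while $\dim B=Dg$.
\end{lem}

\begin{proof}
The principal graph gives $P''X\cong P'$ and $P'\bar X\cong P''\oplus P$, so
$P''Y\cong P$. The dual of $P'$ is $C$ or $C'$, so $\overline{P'}X\cong B$. The
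vertex $B$ is self-dual, because $\delta\dim A=\dim\JW{n-1}<\delta\dim B$. Thus
$\bar XP''X\cong\bar XP'\cong B$. The same reasoning applies to the other leg.

By Frobenius reciprocity,
\[
\Hom(P''\oplus YP'',\,Q''\oplus Q)\cong\Hom(X\bar XP'',Q''X\bar X)
\cong\Hom(\bar XP''X,\bar XQ''X)\neq0.
\]
The object $YP''$ is dual to $\overline{P''}Y$, so it is simple of depth $n$.
Since $P''$ and $Q''$ are distinct and have depth $n+2$, it follows that
$YP''\cong Q$. Exchanging the legs gives $YQ''\cong P$.
\end{proof}

Each of $P''$ and $Q''$ occurs once in $(\mathbf 1\oplus Y)^{m+1}$, and does not
occur in $Y^j$ for $j\le m$. So each occurs exactly once in $Y^{m+1}$. Also, since
$n\ge4$, the principal graph shows that $Y$ occurs exactly once in $YY$.

\begin{defn}\label{def:ab}
In $\cH_\ell^p$ choose nonzero morphisms
\[
u\colon P''\to Y^{m+1},\qquad v\colon Y^{m+1}\to Q'',\qquad
t\colon YY\to Y,\qquad s\colon Y\to YY,
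\]
with $ts=\id_Y$. Define $\alpha,\beta\colon YP''\to Q''Y$ by
\[
\alpha=(v\otimes\id_Y)(\id_Y\otimes u),\qquad
\beta=(v\otimes\id_Y)(t\otimes\id_{Y^{m-1}}\otimes s)(\id_Y\otimes u).
\]
In pictures, read upwards, with a thin line for $Y$ and a thick line for a power
of $Y$,
\[
\alpha=\
\begin{tikzpicture}[baseline=-.5ex,scale=.62]
\draw (-1.4,-2.1)--(-1.4,1) (1.4,-1)--(1.4,2.1);
\draw[line width=2pt] (0,-1)--(0,1);
\node[right] at (0,0) {\scriptsize$m$};
\draw[dashed] (.7,-1)--(.7,-2.1) node[right] {\scriptsize$P''$};
\draw[dashed] (-.7,1)--(-.7,2.1) node[left] {\scriptsize$Q''$};
\draw[fill=white] (-.3,-1.45) rectangle (1.7,-.75); \node at (.7,-1.1) {$u$};
\draw[fill=white] (-1.7,.75) rectangle (.3,1.45); \node at (-.7,1.1) {$v$};
\end{tikzpicture}
\qquad\qquad
\beta=\
\begin{tikzpicture}[baseline=-.5ex,scale=.62]
\draw (-1.5,-1)--(-1.5,1) (1.5,-1)--(1.5,1);
\draw (-2.5,-2.1) to[out=90,in=210] (-1.5,0);
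\draw (1.5,0) to[out=30,in=270] (2.5,2.1);
\fill (-1.5,0) circle (3pt) node[above left] {\scriptsize$t$};
\fill (1.5,0) circle (3pt) node[below right] {\scriptsize$s$};
\draw[line width=2pt] (-.5,-1)--(-.5,1);
\node[right] at (-.5,0) {\scriptsize$m{-}1$};
\draw[dashed] (0,-1)--(0,-2.1) node[right] {\scriptsize$P''$};
\draw[dashed] (0,1)--(0,2.1) node[left] {\scriptsize$Q''$};
\draw[fill=white] (-1.8,-1.45) rectangle (1.8,-.75); \node at (0,-1.1) {$u$};
\draw[fill=white] (-1.8,.75) rectangle (1.8,1.45); \node at (0,1.1) {$v$};
\end{tikzpicture}
\]
\end{defn}

\begin{lem}\label{lem:ratio}
We have $\alpha\ne0$ and $\beta=c\alpha$, where the scalar $c$ is independent of
the choices and satisfies $|c|^2=(D-1)/(D-2)^2$.
\end{lem}

\begin{proof}
Both morphisms lie in $\Hom(YP'',Q''Y)\cong\End(Q)$, which is one-dimensional.
Each of $u,v,t,s$ is unique up to a scalar. Rescaling $u$ or $v$ affects $\alpha$
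and $\beta$ equally, and $t$ and $s$ can only be rescaled by mutually inverse
scalars. So it is enough to compute $\|\alpha\|$ and $\|\beta\|$ for one choice.

Take $u$ and $v^*$ to be isometries, so that $uu^*=P''$ and $v^*v=Q''$ as
$(n+2)$-boxes. Take $t=\JW2(1\otimes\ev\otimes1)(\JW2\otimes\JW2)$. Expanding
$\JW2\otimes\JW2$ gives $tt^*=\kappa\JW2$ with
$\kappa=\delta-2/\delta=(D-2)/\delta$, so $s=\kappa^{-1}t^*$. Now regard $\alpha$
and $\beta$ as morphisms $X\bar XP''\to Q''X\bar X$. Every $\JW2$ attached to $u$
or $v$ is absorbed. The two remaining copies of $\JW2$, on the outer legs, can
also be dropped, because the only common summand of the source and the target is
$YP''\cong Q''Y$. Therefore
\[
\alpha=(v\otimes1_2)(1_2\otimes u),\qquad
\kappa\beta=(v\otimes1_2)(1\otimes T\otimes1)(1_2\otimes u),
\]
where $T=(1_n\otimes\coev)(\ev\otimes1_n)$.

By Lemma~\ref{lem:fusion} and Frobenius reciprocity, $P''$ occurs in $PY$, $Q''$
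occurs in $YP$, and both occur in $XB\bar X$. Lemma~\ref{lem:trace} then gives
\[
E_R^2(P'')=E_L^2(Q'')=\frac{P}{D-1},\qquad
E_LE_R(P'')=E_LE_R(Q'')=\frac{B}{D}.
\]
For $\alpha$, we close two strands on each side:
\[
\|\alpha\|^2=\tr\bigl((Q''\otimes1_2)(1_2\otimes P'')\bigr)
=\tr\bigl(E_L^2(Q'')\,E_R^2(P'')\bigr)=\frac{\dim P}{(D-1)^2}=\frac g{D-1}.
\]
For $\beta$, we close one strand on each side, and the cups and caps in $T$ and
$T^*$ close two more:
\begin{align*}
\kappa^2\|\beta\|^2
&=\tr\bigl((1\otimes T^*\otimes1)(Q''\otimes1_2)
(1\otimes T\otimes1)(1_2\otimes P'')\bigr)\\
&=\tr\bigl(T^*\,(E_L(Q'')\otimes1)\,T\,(1\otimes E_R(P''))\bigr)\\
&=\tr\bigl(E_RE_L(Q'')\,E_LE_R(P'')\bigr)=\frac{\dim B}{D^2}=\frac gD.
\end{align*}
Hence $\alpha\neq0$ and $|c|^2=(D-1)/(\kappa^2D)=(D-1)/(D-2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detailed}, part~\ref{pa:norm}]
Definition~\ref{def:ab} uses only the linear monoidal structure. Given a complete
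rational form $\cC_k$, we may therefore choose the objects $Y,P'',Q''$ and the
morphisms $u,v,t,s$ in $\cC_k$. Then $\alpha\neq0$ and $\beta$ lie in a
one-dimensional vector space over $k$, so $c\in k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each polynomial in \eqref{eq:minpoly} changes sign between $0$ and $1$, so there
is $\sigma\in\mathrm{Gal}(\overline\QQ/\QQ)$ with $0<\sigma(D)<1$. On a cyclotomic
field $\sigma$ commutes with complex conjugation. If $c$ lay in such a field, we
would have
\[
0\le|\sigma(c)|^2=\sigma(c\bar c)=\frac{\sigma(D)-1}{(\sigma(D)-2)^2}<0.\qedhere
\]
\end{proof}

\section{The minimal field of definition}\label{sec:field}

The proof of Theorem~\ref{thm:main} is complete. In this section we prove
part~\ref{pa:field} of Theorem~\ref{thm:detailed}. We construct a complete
rational form over $K=\QQ(\sqrt{2-D})$, and then use $c$ to see that $K$ is
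minimal. Note that $K$ contains $D$ and is stable under complex conjugation.

Let $[j]$ be the quantum integers with $[2]=\delta$, so that
$\dim\JW j=[j+1]\in\delta^j\QQ(D)$. From $PX\cong\JW{n-1}\oplus P''X$,
$\JW n=P+Q$ and $[n+2]=\delta[n+1]-[n]$ we get
\begin{equation}\label{eq:quantum}
[n]=\delta(D-2)g,\qquad[n+1]=2(D-1)g,\qquad[n+2]=\delta Dg.
\end{equation}
It follows that $g\in\QQ(D)$, and that every vertex of depth $j$ has dimension in
$\delta^j\QQ(D)$. It also follows that the number
$\lambda_\ell^2=-[n+2]/([2]^2[n])$ of \cite{MS} equals $1/(2-D)$.

The one-click rotation of a $j$-box is
$\rho(x)=(\ev\otimes1_j)(1\otimes x\otimes1)(1_j\otimes\coev)$. By spherical
isotopy, $\tr(\rho(x)y)=\tr(x\rho(y))$. The next lemma is a version of the triple
point calculation in \cite{MPPS,Sny}.

\begin{lem}\label{lem:triple}
We have $\delta\tr(\rho(A)P)\in K$.
\end{lem}

\begin{proof}
The $n$-box $\delta\rho(A)$ acts on $P$ and $Q$ by scalars $z_P$ and $z_Q$. As $A$
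is a self-dual leaf, $XA$ is simple. Hence
$(1\otimes A)(\coev\ev\otimes1_{n-1})(1\otimes A)$ is a multiple of $1\otimes A$,
and taking traces shows that the multiple is $\delta^{-1}$. Applying $E_R$ and
Lemma~\ref{lem:trace} gives
$\rho(A)^*\rho(A)=\delta^{-2}(1\otimes\JW{n-1})$. So $|z_P|=|z_Q|=1$.

The projection $A$ kills every Temperley--Lieb diagram except the identity. The
coefficient of $\rho^{-1}(1_n)=\coev\otimes1_{n-2}\otimes\ev$ in $\JW n$ is
$(-1)^{n-1}/[n]$ (see \cite{FK} or \cite[\S2.2]{BMPS}). Thus
\[
\tfrac12[n+1](z_P+z_Q)=\delta\tr\bigl(A\,\rho(\JW n)\bigr)
=-\frac{\delta\dim A}{[n]}=-1.
\]
Therefore $z_Q=\bar z_P$ and $[n+1]z_P=-1\pm\sqrt{1-[n+1]^2}$. By
\eqref{eq:quantum},
\[
1-[n+1]^2=-[n][n+2]=(2-D)(Dg)^2,
\]
so $\delta\tr(\rho(A)P)=z_P\dim P\in K$.
\end{proof}

To avoid adjoining $\delta$ we use the lopsided normalization of \cite{MS}.
Multiply the cap $X\bar X\to\mathbf 1$ by $\delta$, divide the cup
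$\mathbf 1\to\bar XX$ by $\delta$, and leave the other cap and cup alone. The
resulting morphisms $\tev$ and $\tcoev$ satisfy the zigzag identities and
$\tev^*=\delta\tcoev$, and their loops have the values $D$ and $1$. From now on
Temperley--Lieb diagrams are built from $\tev$ and $\tcoev$, and $e_i$ denotes
$\tcoev\tev$ on strands $i$ and $i+1$. Let $\tilde\rho$ be the rotation built from
them. It satisfies $\tilde\rho^{-1}(x^*)=\tilde\rho(x)^*$.

Let $U$ and $V$ be adjacent vertices, with $V$ the deeper one; we call $V$ a
\emph{child} of $U$. To the two orientations of this edge we attach the inclusion
$V\to U\otimes1$ and the nonzero morphism
$(V\otimes1)(U\otimes\tcoev)\colon U\to V\otimes1$. Composing these along paths
starting at $\mathbf 1$ gives a basis of $\Hom(W,w)$ for each vertex $W$ and each
word $w$. Call a morphism between words \emph{rational} if its matrices in these
bases have entries in $K$. By construction, the rational morphisms give a $K$-form
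of each morphism space, and they are closed under composition and under
$x\mapsto x\otimes1$.

\begin{lem}\label{lem:generate}
Under these two operations and $K$-linear combinations, the rational morphisms are
generated by the vertices and the Temperley--Lieb diagrams. The adjoint of a
rational box is rational.
\end{lem}

\begin{proof}
Each vertex is a matrix unit, hence rational. For the diagrams it suffices to
consider $U\otimes\tcoev$ and $U\otimes\tev$ for a vertex $U$. Their entries are
indexed by the paths $U,V,U$. If $V$ is a child of $U$, the two entries are $1$
and $\delta^{\pm1}\dim V/\dim U\in K$, by Lemma~\ref{lem:trace}. There is at most
one other neighbour $V$, and for it the entry of the cap is $1$ by the zigzag
identity. The remaining entry of the cup is then in $K$, because
$\tev\tcoev\in K$.

Conversely, each basis vector is a composite of generators, and so is its
reflection from top to bottom. The reflections pair diagonally with the basis
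vectors, with nonzero diagonal values in $K$. So every matrix unit is a
$K$-multiple of a composite of generators. Finally, a composite which is a box has
equally many cups and caps, so the powers of $\delta$ in its adjoint cancel.
\end{proof}

It remains to add strands on the left. The argument is in the spirit of the
jellyfish relations of \cite{BMPS,BP}.

\begin{lem}\label{lem:left}
If $x$ is rational, then so is $1\otimes x$.
\end{lem}

\begin{proof}
Call a rational morphism $x$ \emph{good} if $1\otimes x$ is rational.
Temperley--Lieb diagrams are good, and goodness is preserved by the operations in
Lemma~\ref{lem:generate}. So we must show that the vertices are good.

Let $V$ be a vertex of depth $j\ge1$. Each of $V\otimes1$ and $1\otimes V$ has
exactly one simple summand of depth $j-1$. By Lemma~\ref{lem:trace}, the
projections onto these summands are $\mu(V\otimes1)e_j(V\otimes1)$ and
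$\mu'(1\otimes V)e_1(1\otimes V)$ for some $\mu,\mu'\in K$. (This is the
generalized Wenzl relation; see \cite[\S2]{Pen}.) The first formula shows that if
$V$ is good, then so is the sum of its children. It therefore suffices to treat
one child at each branch point, namely $P$, $A$, and one of $C,C'$. The second
formula and the zigzag identities give
\[
1\otimes V=\mu'\,(\tilde\rho(V)^*\otimes1)\,e_j\,(\tilde\rho(V)\otimes1)
+(\text{a sum of vertices of depth }j+1).
\]
So $V$ is good whenever $\tilde\rho(V)$ is rational.

The rational $n$-boxes of the two shadings are spanned over $K$ by
Temperley--Lieb diagrams together with $A$ or $P$. For rational
$x\in\End((\bar XX)^m)$ and $y\in\End((X\bar X)^m)$ we claim that
\[
\tr(\tilde\rho(x)y)=\delta\tr(\rho(x)y)=D\tr(x\tilde\rho(y))
\]
lies in $K$. If $x$ or $y$ is a diagram, then so is its rotation, and the claim
follows because the trace of a rational $n$-box is in $K$. The case $(x,y)=(A,P)$
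is Lemma~\ref{lem:triple}. Since the trace form is nondegenerate, $\tilde\rho$
takes rational $n$-boxes to rational $n$-boxes. Hence $A$ and $P$ are good, and so
is every rational $n$-box.

Finally, $\bar XP$ has exactly one summand of depth $n+1$, since its dual does. We
may suppose that this summand is $C$. Then
$C=1\otimes P-\mu'(1\otimes P)e_1(1\otimes P)$, and rotating gives
\[
\tilde\rho(C)=(P\otimes1)
\bigl(\tev\otimes1_{n-1}\otimes\tcoev-\mu'\,(1\otimes\tilde\rho(P))\bigr).
\]
This is rational because $\tilde\rho(P)$ is good. So $C$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detailed}, part~\ref{pa:field}]
By Lemmas~\ref{lem:generate} and~\ref{lem:left}, the rational morphisms between
the words $(X\bar X)^j$ form a rigid $K$-linear monoidal category. Its
endomorphism algebras are products of matrix algebras over $K$, and it contains
the projection for every even vertex of the principal graph. Its additive and
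idempotent completion is thus a complete rational form of $\cH_\ell^p$ over $K$.
Extending scalars gives one over any $k\supset K$.

In particular $c\in K$. Moreover $c\notin\QQ(D)$. Otherwise $c$ would be real, and
$D-1=(D-2)^2c^2$ would be a square in $\QQ(D)$, although it is negative in one real
embedding. Since $[K:\QQ(D)]=2$, we have $K=\QQ(D,c)$.

Now let $\cC_k$ be any complete rational form. We know that $c\in k$. Choose
$b\colon YY\to\mathbf 1$ and $b'\colon\mathbf 1\to YY$ in $\cC_k$ with
$bb'=\id_{\mathbf 1}$. The scalar $(b\otimes\id_Y)(\id_Y\otimes b')$ lies in $k$
and is independent of this choice. Computing it with nested cups and caps gives
$1/\dim Y=1/(D-1)$. So $D\in k$, and $k\supset\QQ(D,c)=K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} M.~Asaeda and U.~Haagerup, \emph{Exotic subfactors of finite depth
with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$}, Comm. Math. Phys.
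\textbf{202} (1999), 1--63.

\bibitem{BMPS} S.~Bigelow, K.~Morrison, E.~Peters and N.~Snyder,
\emph{Constructing the extended Haagerup planar algebra}, Acta Math.
\textbf{209} (2012), 29--82. arXiv:0909.4099.

\bibitem{BP} S.~Bigelow and D.~Penneys, \emph{Principal graph stability and the
jellyfish algorithm}. arXiv:1208.1564.

\bibitem{CMS} F.~Calegari, K.~Morrison and N.~Snyder, \emph{Cyclotomic integers,
fusion categories, and subfactors}, Comm. Math. Phys. \textbf{303} (2011).
arXiv:1004.0665.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories},
Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem{FK} I.~Frenkel and M.~Khovanov, \emph{Canonical bases in tensor products
and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. \textbf{87}
(1997), 409--480.

\bibitem{GSY} T.~Gannon, A.~Schopieray and H.~Yadav, \emph{On Haagerup--Izumi
fusion categories}. arXiv:2609.25185.

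\bibitem{Haa} U.~Haagerup, \emph{Principal graphs of subfactors in the index range
$4<[M:N]<3+\sqrt2$}, in Subfactors (Kyuzeso, 1993), World Scientific, 1994, 1--38.

\bibitem{Izu} M.~Izumi, \emph{The structure of sectors associated with
Longo--Rehren inclusions. II. Examples}, Rev. Math. Phys. \textbf{13} (2001),
603--674.

\bibitem{Jon} V.~F.~R.~Jones, \emph{Planar algebras, I}. arXiv:math/9909027.

\bibitem{MTV} F.~M\"aurer, U.~Thiel and G.~Vercleyen, \emph{F-symbols and
R-symbols for the Drinfeld center of the Haagerup subfactor}. arXiv:2601.20012.

\bibitem{MPPS} K.~Morrison, D.~Penneys, E.~Peters and N.~Snyder, \emph{Subfactors
of index less than 5, part 2: triple points}. arXiv:1007.2240.

\bibitem{MS} K.~Morrison and N.~Snyder, \emph{Non-cyclotomic fusion categories},
Trans. Amer. Math. Soc. \textbf{364} (2012). arXiv:1002.0168.

\bibitem{Pen} D.~Penneys, \emph{Chirality and principal graph obstructions}.
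arXiv:1307.5890.

\bibitem{Sny} N.~Snyder, \emph{A rotational approach to triple point
obstructions}. arXiv:1207.5090.

\bibitem{Yang} H.~Yang, \emph{A fusion category admitting no Hermitian structure}.
arXiv:2611.40415.

\end{thebibliography}

\end{document}
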